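\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cz}{\mathcal Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\fd}{\mathsf{fd}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[Silting reduction via cosyzygies]{Silting reduction of triangulated categories via cosyzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

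\begin{abstract}
We give a short proof of the theorem of Iyama and Yang that the silting reduction $\ct/\thick\cp$ is triangle equivalent to a subfactor category of $\ct$. The proof consists of dimension shifting along iterated cosyzygies. It needs no co-t-structure, no description of $\thick\cp$, and no prior knowledge that the subfactor category is triangulated. As an application, we prove their comparison of silting reduction with Calabi--Yau reduction directly.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many triangulated categories in representation theory and algebraic geometry, such as singularity categories and cluster categories, are defined as Verdier quotients. Their morphisms are fractions, and a description without fractions is valuable whenever one exists. The classical example is Buchweitz's description \cite{Bu} of the singularity category of an Iwanaga--Gorenstein ring by Cohen--Macaulay modules. Silting theory provides an abstract version of it. A subcategory $\cp$ of a triangulated category $\ct$ is \emph{presilting} if $\Hom_\ct(\cp,\cp[>0])=0$, and then $\ct/\thick\cp$ is called a \emph{silting reduction} of $\ct$ \cite{AI}.

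Our purpose is to give a simple proof of the following theorem of Iyama and Yang \cite[Theorem 1.1]{IY1}. The conditions (P1) and (P2) are theirs, and are recalled in Section~\ref{ss:additive}.

\begin{theorem}[Theorems~\ref{t:additive} and~\ref{t:triangle}]\label{t:main}
Suppose that a presilting subcategory $\cp$ of a triangulated category $\ct$ satisfies {\rm(P1)} and {\rm(P2)}, and put $\cz={}^\perp\cp[>0]\cap\cp[<0]^\perp$. Then the shift and the triangles of Section~\ref{ss:standard} make $\cz/[\cp]$ a triangulated category, and the canonical functor
\[\cz/[\cp]\longrightarrow\ct/\thick\cp\]
is a triangle equivalence.
\end{theorem}

The original proof begins by decomposing objects. It shows that the categories $\cp*\cp[1]*\cdots*\cp[n]$ are closed under direct summands, deduces a co-t-structure on $\thick\cp$, and constructs two co-t-structures on $\ct$ \cite[Propositions 2.7, 2.8 and 3.2]{IY1}. The triangulated structure of $\cz/[\cp]$ is taken from a theorem of Iyama and Yoshino \cite[Theorem 4.2]{IYo}. The later proof in \cite[Corollary 2.1]{IY2} applies a general theorem on torsion pairs, and quotes the same three co-t-structures to verify its hypotheses. The generalisations in \cite{Na,Li,LZZZ} likewise take such decompositions as input, while those in \cite{W,DLW} use approximations of Auslander--Buchweitz type.

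None of these decompositions is needed for Theorem~\ref{t:main}. For $X\in{}^\perp\cp[>0]$, let $X\sh1$ be the cone of a left $\cp$-approximation of $X$. Iteration gives a tower
\[\cdots\longrightarrow X\sh2[-2]\longrightarrow X\sh1[-1]\longrightarrow X\]
of morphisms which are invertible in $\ct/\thick\cp$. Far out in the tower there are no non-zero morphisms to a given object of $\thick\cp$, whereas morphisms to an object of $\cp[<0]^\perp$ do not change after the first step. This gives full faithfulness. Density comes from the fact that $X\sh n\in\cz$ for $n\gg0$. The axioms of a triangulated category are then inherited from the quotient. The complete proof is in Sections~\ref{s:prelim}, \ref{ss:additive} and~\ref{ss:triangle}, and quotes only the basic properties of Verdier quotients.

The idea comes from the theory of singularity categories. Our arguments for full faithfulness and density are abstract forms of those of Orlov for Gorenstein schemes \cite[Propositions 1.21 and 1.23]{O}. The first of these was extended to self-orthogonal subcategories of abelian categories in \cite[Lemma 2.1]{CZ} and \cite[Lemma 2.3]{C}. These proofs use brutal truncations of complexes, whose role in an abstract triangulated category is usually played by co-t-structures. Our observation is that one can do without both, by climbing the tower one triangle at a time. Transporting the triangulated structure from the quotient already appears in \cite{IY2}.

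Section~\ref{s:cy} is an application. There we prove the second main result of Iyama and Yang \cite[Theorem 5.15]{IY1}, which compares silting reduction with Calabi--Yau reduction (Theorem~\ref{t:cy}). They show that both categories involved are Calabi--Yau and have cluster-tilting subcategories, and conclude by a criterion of Keller and Reiten \cite[Lemma 4.5]{KR}. We use their functor, but compare the morphism spaces directly, so that these three steps are not required.

\section{Preliminaries}\label{s:prelim}

This section contains our conventions, a lemma on fractions, and the definition of the shift and the triangles of a subfactor category. Throughout, $\ct$ is a triangulated category, and $\Hom$ means $\Hom_\ct$.

\subsection{Notation}
Subcategories are full and closed under isomorphisms. Let $\cp$ be a subcategory. We write $\add\cp$ for its closure under finite direct sums and summands, $\thick\cp$ for the thick subcategory it generates, and $[\cp]$ for the ideal of morphisms factoring through $\add\cp$. The subcategories ${}^\perp\cp$ and $\cp^\perp$ are defined by $\Hom(-,\cp)=0$ and $\Hom(\cp,-)=0$. The symbol $\cp[>0]$ stands for all $\cp[i]$ with $i>0$, and similarly for other inequalities.

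A morphism $f\colon X\to Y$ is \emph{$\cp$-monic} if every morphism from $X$ to an object of $\cp$ factors through $f$. If moreover $Y\in\cp$, then $f$ is a \emph{left $\cp$-approximation}. When all objects of a subcategory $\cx$ have one, $\cp$ is \emph{covariantly finite in $\cx$}. The dual notions are \emph{right $\cp$-approximation} and \emph{contravariantly finite}; \emph{functorially finite} means that both finiteness conditions hold.

\subsection{Morphisms in Verdier quotients}
Let $\cn$ be a triangulated subcategory of $\ct$. Every morphism of $\ct/\cn$ has the form $fs^{-1}$, where the cone of $s$ is in $\cn$, and a morphism of $\ct$ vanishes in $\ct/\cn$ if and only if it factors through an object of $\cn$ \cite[Section 2.1]{Ne}.

\begin{lemma}\label{l:fractions}
Let $X,Y\in\ct$ and let $I$ be a subgroup of $\Hom(X,Y)$. Suppose that for each $t\colon X\to N$ with $N\in\cn$ there is a morphism $u\colon X'\to X$, invertible in $\ct/\cn$, such that $tu=0$ and $\Hom(u,Y)$ is surjective with kernel contained in $I$. Then $\Hom(X,Y)\to\Hom_{\ct/\cn}(X,Y)$ is surjective with kernel contained in $I$.
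\end{lemma}

\begin{proof}
A morphism $f$ in the kernel factors through some $t$ as above, so $fu=0$ and $f\in I$. Given a fraction $fs^{-1}\colon X\to Y$, let $t$ be the morphism from $X$ to the cone of $s$. Since $tu=0$, we have $u=sv$ for some $v$, and then $fv=gu$ for some $g\in\Hom(X,Y)$. Thus $fs^{-1}=fvu^{-1}=g$ in $\ct/\cn$.
\end{proof}

\subsection{Cosyzygies and standard triangles}\label{ss:standard}
Let $\cp$ be an additive subcategory of $\ct$. For each $X$ which has a left $\cp$-approximation, fix one, say $\iota_X$, and a triangle
\begin{equation}\label{e:cosyzygy}
X\xrightarrow{\iota_X}P_X\longrightarrow X\sh1\xrightarrow{\delta_X}X[1].
\end{equation}
We call $X\sh1$ the \emph{cosyzygy} of $X$. A morphism $a$ with target $X\sh1$ is determined modulo $[\cp]$ by $\delta_Xa$. Let $\cz\supset\cp$ be an additive subcategory such that every object of $\cz$ has a cosyzygy, which again lies in $\cz$.
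\begin{itemize}
\item[(a)] For $f\colon X\to Y$ in $\cz$, the morphism $\iota_Yf$ factors through $\iota_X$, so there is $f\sh1$ with $\delta_Y\circ f\sh1=f[1]\circ\delta_X$. If $f\in[\cp]$, then $f$ factors through $\iota_X$ and the right hand side is zero. This defines the \emph{shift} $\sh1$, an endofunctor of $\cz/[\cp]$.
\item[(b)] Let $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}X[1]$ be a triangle with $X,Y,Z\in\cz$ and with $f$ $\cp$-monic. Then $\iota_X[1]\circ h=0$, so $h=\delta_Xa$ for some $a$. The sequence $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{a}X\sh1$ in $\cz/[\cp]$ is the \emph{standard triangle} of $f$. Up to isomorphism it depends only on the isomorphism class of $f$ as an arrow of $\ct$. The \emph{triangles} of $\cz/[\cp]$ are the sequences isomorphic to standard ones.
\end{itemize}
Other choices in \eqref{e:cosyzygy} give a canonically isomorphic shift and the same triangles. If $\Hom(\cz,\cp[1])=0$, as in Theorem~\ref{t:main}, then $f$ in (b) is automatically $\cp$-monic, and these are the definitions of \cite[Section 4]{IYo} used in \cite{IY1}. We do not assume that they satisfy any axioms.

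\section{Silting reduction via cosyzygies}\label{s:silting}

In this section we prove Theorem~\ref{t:main}, first for the underlying additive categories and then for the triangles. The correspondence between silting subcategories follows.

\subsection{The equivalence of additive categories}\label{ss:additive}
Let $\cp$ be a presilting subcategory of $\ct$. Nothing is lost by assuming $\cp=\add\cp$. Put
\[\cs:=\thick\cp,\quad\cu:=\ct/\cs,\quad\cx:={}^\perp\cp[>0],\quad\cy:=\cp[<0]^\perp,\quad\cz:=\cx\cap\cy.\]
Both $\cx$ and $\cy$ contain $\cp$ and are closed under extensions, and we have $\cx[-1]\subset\cx$ and $\cy[1]\subset\cy$. The hypotheses are as follows.
\begin{itemize}
\item[(P1)] Objects of $\cx$ have left $\cp$-approximations, and objects of $\cy$ have right $\cp$-approximations.
\item[(P2)] Each $T\in\ct$ satisfies $\Hom(T,\cp[\ell])=0=\Hom(\cp,T[\ell])$ for $\ell\gg0$. Equivalently, $T[-m]\in\cx$ and $T[m]\in\cy$ for some $m\ge0$.
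\end{itemize}
They are self-dual: passing to $\ct^{\rm op}$ interchanges $\cx$ and $\cy$.

\begin{theorem}\label{t:additive}
If {\rm(P1)} and {\rm(P2)} hold, then the quotient functor $\rho\colon\ct\to\cu$ induces an equivalence $\bar\rho\colon\cz/[\cp]\to\cu$.
\end{theorem}

We first check that cosyzygies can be iterated.

\begin{lemma}\label{l:cone}
The cone of a $\cp$-monic morphism in $\cx$ lies in $\cx$. The same holds for $\cz$.
\end{lemma}

\begin{proof}
Let $X\to X'$ be $\cp$-monic in $\cx$, with cone $X''$. For $P\in\cp$ and $i>0$ we have an exact sequence
\[\Hom(X',P[i-1])\to\Hom(X,P[i-1])\to\Hom(X'',P[i])\to0.\]
The first map is surjective if $i=1$, and its target is zero if $i>1$. Hence $X''\in\cx$. The second assertion follows because $\cy$ is closed under all cones.
\end{proof}

Let $X\in\cx$. By (P1) and Lemma~\ref{l:cone}, the iterated cosyzygy $X\sh n$ exists and lies in $\cx$ for all $n\ge0$. Put $X_n:=X\sh n[-n]$. Shifting and rotating \eqref{e:cosyzygy} gives triangles
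\begin{equation}\label{e:tower}
P_j[-j-1]\longrightarrow X_{j+1}\longrightarrow X_j\longrightarrow P_j[-j]\qquad(P_j\in\cp,\ j\ge0).
\end{equation}
Thus the composite $u_n\colon X_n\to\cdots\to X_0=X$ is invertible in $\cu$. Both halves of Theorem~\ref{t:additive} are read off from \eqref{e:tower}.

\begin{lemma}\label{l:dense}
The functor $\bar\rho$ is dense.
\end{lemma}

\begin{proof}
We claim that if $X\in\cx$, $n\ge0$ and $X[n]\in\cy$, then $X[n]$ is isomorphic in $\cu$ to an object of $\cz$. Indeed, for $0\le j<n$ the object $X_{j+1}[n]$ is an extension of $X_j[n]$ by $P_j[n-j-1]\in\cy$. By induction $X_n[n]=X\sh n$ lies in $\cy$, and hence in $\cz$. Dually, if $Y\in\cy$, $n\ge0$ and $Y[-n]\in\cx$, then $Y[-n]$ is isomorphic in $\cu$ to an object of $\cz$.

Given $T\in\ct$, take $m$ as in (P2). The claim for $X=T[-m]$ and $n=2m$ gives $Z\in\cz$ with $Z\simeq T[m]$ in $\cu$. Its dual for $Y=Z$ and $n=m$ shows that $T\simeq Z[-m]$ is isomorphic in $\cu$ to an object of $\cz$.
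\end{proof}

\begin{lemma}\label{l:ff}
For $X\in\cx$ and $Y\in\cy$, the map $\Hom(X,Y)\to\Hom_\cu(X,Y)$ is surjective with kernel $[\cp](X,Y)$. In particular, $\bar\rho$ is fully faithful.
\end{lemma}

\begin{proof}
Since $Y\in\cy$, the triangles \eqref{e:tower} give exact sequences
\[\Hom(P_j[-j],Y)\to\Hom(X_j,Y)\to\Hom(X_{j+1},Y)\to0,\]
whose first term vanishes for $j>0$. So $\Hom(u_n,Y)$ is surjective for every $n$, and each element of its kernel factors through $P_0$.

The objects $S\in\ct$ with $\Hom(\cx,S[n])=0$ for $n\gg0$ form a thick subcategory. It contains $\cp$, and therefore $\cs$. Thus for each $S\in\cs$ we have $\Hom(X_n,S)\simeq\Hom(X\sh n,S[n])=0$ for $n\gg0$. Now apply Lemma~\ref{l:fractions} with $u=u_n$ and $I=[\cp](X,Y)$, noting that $\rho(I)=0$.
\end{proof}

This proves Theorem~\ref{t:additive}.

\subsection{The equivalence of triangulated categories}\label{ss:triangle}
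We continue to assume (P1) and (P2). By Lemma~\ref{l:cone}, the definitions of Section~\ref{ss:standard} apply to $\cz$.

\begin{theorem}\label{t:triangle}
With this shift and these triangles, $\cz/[\cp]$ is a triangulated category and $\bar\rho$ is a triangle equivalence.
\end{theorem}

\begin{proof}
The morphisms $\rho(\delta_X)$ form a natural isomorphism $\bar\rho\circ\sh1\simeq[1]\circ\bar\rho$. In particular $\sh1$ is an autoequivalence. The equality $h=\delta_Xa$ in Section~\ref{ss:standard}(b) says that $\bar\rho$ sends standard triangles to triangles.

Conversely, by Theorem~\ref{t:additive} the first morphism of any triangle of $\cu$ is isomorphic to $\rho(f)$ for some $f\colon X\to Y$ in $\cz$. Replacing $f$ by $\binom{f}{\iota_X}\colon X\to Y\oplus P_X$, we may assume that $f$ is $\cp$-monic. Its cone is then in $\cz$ by Lemma~\ref{l:cone}, so $f$ has a standard triangle. The image of this standard triangle is isomorphic to the given triangle, because their first morphisms are isomorphic.

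Hence a sequence in $\cz/[\cp]$ is a triangle exactly when its image under the equivalence $\bar\rho$ is one, and the axioms for $\cz/[\cp]$ follow from those for $\cu$.
\end{proof}

The proof of Theorem~\ref{t:main} is complete.

\subsection{The bijection between silting subcategories}
A presilting subcategory $\cm$ is \emph{silting} if $\thick\cm=\ct$. We take (pre)silting subcategories to be closed under $\add$, and write $\cm\ge\cm'$ if $\Hom(\cm,\cm'[>0])=0$. The following is deduced as in \cite[Theorem 3.7 and Corollary 3.8]{IY1}.

\begin{corollary}
Under {\rm(P1)} and {\rm(P2)}, the functor $\rho$ gives a bijection from the (pre)silting subcategories of $\ct$ containing $\cp$ to the (pre)silting subcategories of $\cu$. It preserves and reflects the relation $\ge$.
\end{corollary}

\begin{proof}
A presilting subcategory containing $\cp$ lies in $\cz$. By Theorem~\ref{t:additive}, the subcategories $\cm=\add\cm$ with $\cp\subset\cm\subset\cz$ correspond bijectively to the subcategories of $\cu$ closed under $\add$. For $X,Y\in\cz$ and $i>0$ we have $Y[i]\in\cy$ and $\Hom(\cp,Y[i])=0$, so $\Hom(X,Y[i])\simeq\Hom_\cu(X,Y[i])$ by Lemma~\ref{l:ff}. This settles the presilting condition and the relation $\ge$. The silting condition follows from the bijection between thick subcategories of $\cu$ and thick subcategories of $\ct$ containing $\cs$ \cite[Chapitre II, Proposition 2.3.1]{V}.
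\end{proof}

\section{Application to Calabi--Yau reduction}\label{s:cy}

We now use Theorem~\ref{t:main} to compare the two reductions. Fix a field $k$ and an integer $d\ge1$, and put $D=\Hom_k(-,k)$.

\subsection{The setting}
Let $(\ct,\ct^\fd,\cm)$ be a \emph{$(d+1)$-Calabi--Yau triple} in the sense of \cite[Section 5.1]{IY1}. This means the following.
\begin{itemize}
\item[(CY1)] $\ct$ is a $k$-linear Hom-finite Krull--Schmidt triangulated category with a triangulated subcategory $\ct^\fd$.
\item[(CY2)] $D\Hom(W,X)\simeq\Hom(X,W[d+1])$, naturally in $W\in\ct^\fd$ and $X\in\ct$.
\item[(CY3)] $\cm=\add\cm$ is silting, $(\cm[<0]^\perp,\cm[>0]^\perp)$ is a t-structure, and $\cm[>0]^\perp\subset\ct^\fd$. Also, $\cm$ is a dualizing $k$-variety: $D$ exchanges the finitely presented covariant and contravariant functors on $\cm$.
\end{itemize}
Let $\cp=\add\cp$ be functorially finite in $\cm$, and define $\cs,\cu,\cx,\cy,\cz$ as before. By (CY2),
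\[\cu^\fd:=\ct^\fd\cap\cs^\perp=\ct^\fd\cap{}^\perp\cs\ \subset\ \cz.\]
Morphisms from or to an object of $\cu^\fd$ are the same in $\ct$ and in $\cu$, by Lemma~\ref{l:fractions} with $u=1$ and its dual. So we may also view $\cu^\fd$ as a triangulated subcategory of $\cu$. Let $\pi\colon\ct\to\cc:=\ct/\ct^\fd$ be the quotient functor. The \emph{Calabi--Yau reduction} of $\cc$ is
\[\cc_\cp:=\cz'/[\pi(\cp)],\qquad\cz':=\{X\in\cc\mid\Hom_\cc(X,\cp[i])=0\text{ for }0<i<d\}.\]

\begin{theorem}[{\cite[Theorem 5.15]{IY1}}]\label{t:cy}
The definitions of Section~\ref{ss:standard} make $\cc_\cp$ a triangulated category, and $\pi$ induces a triangle equivalence $\cu/\cu^\fd\to\cc_\cp$.
\end{theorem}

Put $\ct_{\ge n}:=({}^\perp\cm[>0])[-n]$ and $\ct_{\le n}:=(\cm[<0]^\perp)[-n]$. In this section only, we use the standard co-t-structure of a silting subcategory \cite[Theorem 5.5]{MSSS} (see also \cite[Theorem 4.3.2]{Bo}): one has $\Hom(\ct_{\ge1},\ct_{\le0})=0$ and $\ct_{\ge0}\cap\ct_{\le0}=\cm$, and each $X\in\ct$ lies in a triangle $A\to X\to B\to A[1]$ with $A\in\ct_{\ge1}$ and $B\in\ct_{\le0}$. If $X\in\ct_{\ge0}$, then $X\to B$ is a left $\cm$-approximation. This and its dual show that $\cm$ satisfies (P1). It satisfies (P2) as well, since the objects $T$ for which (P2) holds form a thick subcategory containing $\cm$.

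\subsection{Truncations and the fundamental domain}
The three lemmas of this subsection are versions of results of Amiot \cite{A} and Guo \cite{G}, as generalised in \cite[Sections 4.3 and 5]{IY1}. We include direct proofs.

\begin{lemma}\label{l:truncation}
Each $X\in\ct$ lies in triangles
\begin{align*}
&X'\to X\to W\to X'[1],&&X'\in\ct_{\le0},\quad W\in\ct^\fd\cap\cm[\ge0]^\perp,\\
&V\to X\to X''\to V[1],&&X''\in\ct_{\ge0},\quad V\in\ct^\fd\cap{}^\perp\cm[\le0].
\end{align*}
If $X\in\cz$, then $V,W\in\cu^\fd$ and $X',X''\in\cz$.
\end{lemma}

\begin{proof}
The first triangle is given by (CY3). For the second, we claim that each $X\in\ct_{\ge0}$ admits a morphism $g\colon V_0\to X$ with $V_0\in\ct^\fd\cap{}^\perp\cm[\ne0]$ such that $\Hom(g,M)$ is bijective for all $M\in\cm$. The long exact sequence then puts the cone of $g$ in $\ct_{\ge1}$. An arbitrary object lies in $\ct_{\ge-n}$ for some $n\ge0$. Applying the claim shifted by $n,n-1,\dots,1$ in turn gives $X\to X''$, and $V$ is an iterated extension of the corresponding shifted objects $V_0$.

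To prove the claim, take a left $\cm$-approximation of $X$, and one of its cone, which is in $\ct_{\ge0}$ by Lemma~\ref{l:cone}. They give a finite presentation of $\Hom(X,-)|_\cm$. By (CY3) there is an exact sequence of functors on $\cm$
\[\Hom(-,M_1)\to\Hom(-,M_0)\xrightarrow{\varphi}D\Hom(X,-)\to0\qquad(M_0,M_1\in\cm).\]
The cone $C$ of $M_1\to M_0$ lies in $\ct_{\le0}$. Let $C\to L$ be its truncation in the heart of the t-structure, so that $L\in\cm[\ne0]^\perp\subset\ct^\fd$. Both $M_1[1]$ and the cocone of $C\to L$ lie in $\ct_{\le-1}$. Hence
\[\Hom(A,M_1)\to\Hom(A,M_0)\to\Hom(A,L)\to0\]
is exact for every $A\in\ct_{\ge0}$. The case $A=X$ shows that the linear form $\varphi(1_{M_0})$ on $\Hom(X,M_0)$ descends to a form $\psi$ on $\Hom(X,L)$. The case $A=M\in\cm$ shows that $\varphi$ induces an isomorphism $\Hom(M,L)\simeq D\Hom(X,M)$; that is, $(a,b)\mapsto\psi(ba)$ is a perfect pairing on $\Hom(X,M)\times\Hom(M,L)$.

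Put $V_0:=L[-d-1]$. By (CY2) we have $\Hom(V_0,-)\simeq D\Hom(-,L)$, so $V_0\in{}^\perp\cm[\ne0]$. Let $g\colon V_0\to X$ correspond to $\psi$. By naturality, $ag$ corresponds to $b\mapsto\psi(ba)$. Thus $\Hom(g,M)$ is bijective, as claimed.

Finally let $X\in\cz$. The first triangle gives $\Hom(\cp,W[>0])=0$, so $W\in\cs^\perp$. Dually $V\in{}^\perp\cs$. Since $\cz$ is closed under extensions and contains $\cu^\fd$, it contains $X'$ and $X''$.
\end{proof}

Composing $X'\to X$ and $X\to X''$ with $\cm$-approximations of $X'$ and $X''$ shows that $\cm$, and hence $\cp$, is functorially finite in $\ct$. So $\cp$ satisfies (P1), and it inherits (P2) from $\cm$.

\begin{lemma}\label{l:hom}
For $X\in\ct_{\le0}$ and $Y\in\ct_{\ge1-d}$, the maps $\Hom(X,Y)\to\Hom_\cc(X,Y)$ and $\Hom_\cu(X,Y)\to\Hom_{\cu/\cu^\fd}(X,Y)$ are bijective.
\end{lemma}

\begin{proof}
A morphism $t\colon X\to N$ with $N\in\ct^\fd$ factors through the truncation $N'\in\ct^\fd\cap\ct_{\le0}$. For $i=0,1$ we have $D\Hom(N'[-i],Y)\simeq\Hom(Y,N'[d+1-i])=0$. So the morphism $u$ from the cocone of $X\to N'$ to $X$ satisfies the hypotheses of Lemma~\ref{l:fractions} with $I=0$. If $N\in\cu^\fd$, then $N'\in\cu^\fd$ by Lemma~\ref{l:truncation}. Morphisms from and to these objects are the same in $\cu$ as in $\ct$, so the argument works in $\cu$ too.
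\end{proof}

In particular, $\pi$ is fully faithful on $\cf:=\ct_{\le0}\cap\ct_{\ge1-d}$, which contains $\cp$.

\begin{lemma}\label{l:domain}
We have $\pi(\cz)\subset\cz'$, and the functors $\cz\cap\cf\to\cz'$ and $\cz\cap\cf\to\cu/\cu^\fd$ are dense.
\end{lemma}

\begin{proof}
For $X\in\ct$, apply Lemma~\ref{l:truncation} twice to get $X\to X''\leftarrow F$, with a triangle $W[-1]\to F\to X''\to W$ where $F\in\ct_{\le0}$. For $i\ge d$ we have $D\Hom(W[-1],\cm[i])\simeq\Hom(\cm[i-d],W)=0$. Thus $W[-1]\in\ct_{\ge1-d}$ and $F\in\cf$. We have $F\simeq X$ in $\cc$. If $X\in\cz$, then also $F\in\cz$ and $F\simeq X$ in $\cu/\cu^\fd$.

In view of Lemma~\ref{l:dense}, it remains to see that an object $F\in\cf$ lies in $\cz$ if and only if it lies in $\cz'$. This holds because $F\in\cy$ and $\Hom(F,\cp[\ge d])=0$, while $\Hom(F,\cp[i])\simeq\Hom_\cc(F,\cp[i])$ for $i<d$ by Lemma~\ref{l:hom}.
\end{proof}

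\subsection{Comparison of the two reductions}

\begin{proof}[Proof of Theorem~\ref{t:cy}]
Let $X\in\cz$. The morphism $X'\to X$ of Lemma~\ref{l:truncation} has its cone in $\cu^\fd$, so Lemma~\ref{l:hom} for $X'$ gives $\Hom(X,\cp)\simeq\Hom_\cc(X,\cp)$. Hence a morphism in $\cz$ is $\cp$-monic if and only if its image in $\cc$ is $\pi(\cp)$-monic. In particular $\pi$ preserves cosyzygies of objects of $\cz$. By Lemma~\ref{l:domain}, Section~\ref{ss:standard} therefore applies to $\cz'$, and the induced functor $\bar\pi\colon\cz/[\cp]\to\cc_\cp$ commutes with the shifts and preserves standard triangles. Every $\pi(\cp)$-monic morphism in $\cz'$ is isomorphic to the image of a $\cp$-monic morphism in $\cz\cap\cf$, and the latter has its cone in $\cz$. So every triangle of $\cc_\cp$ is isomorphic to the image of a standard triangle.

Identify $\cz/[\cp]$ with $\cu$ by Theorem~\ref{t:main}. Consider a triangle $X\xrightarrow{s}Y\xrightarrow{t}N\to X[1]$ in $\cu$ with $X,Y\in\cz$ and $N\in\cu^\fd$. The morphism $t$ comes from $\ct$, and its cocone $K$ in $\ct$ lies in $\cz$. Then $s$ is isomorphic in $\cu$ to $K\to Y$, which is invertible in $\cc$. Thus $\bar\pi(s)$ is invertible, and $\bar\pi$ induces a functor $\pi'\colon\cu/\cu^\fd\to\cc_\cp$.

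By Lemma~\ref{l:domain}, all objects on either side are isomorphic to objects of $\cz\cap\cf$. For $X,Y\in\cz\cap\cf$, the morphism spaces on both sides are canonically $\Hom(X,Y)/[\cp](X,Y)$, by Lemmas~\ref{l:ff} and~\ref{l:hom}. So $\pi'$ is an equivalence. By the first paragraph it commutes with the shifts and identifies the two classes of triangles, which proves both assertions.
\end{proof}

\end{document}
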